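\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Fourier formulas for the jump]{A short proof of the Fourier formulas
for the jump of a function of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antezana, Levi, Marzo and Ortega-Cerd\`a showed that the $L^2$-jump of a
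bounded function of bounded variation is the limit of a large family of
weighted integrals of its Fourier transform. Their proof starts from a formula
of Beretti and Gennaioli, which in turn depends on a Tauberian theorem. We give
a direct proof, made of one integration by parts, a blow-up and a sum over
dyadic annuli. It allows discontinuous weights, so the formula of Beretti and
Gennaioli becomes a special case.

We also derive the consequences for difference quotients, hyperuniform point
processes and an averaged BMO-type functional. The last of these no longer
needs point processes.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $u\in\BV(\R^d)\cap L^\infty(\R^d)$ be real-valued, with $d\ge1$. Thus $u$
is bounded and integrable, hence square integrable, and its distributional
gradient $Du$ is a finite measure. Write $J_u$ for the jump set of $u$, $\nu$
for its normal and $u^\pm$ for the two one-sided values, as recalled in
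Appendix~\ref{app}. The $L^2$-jump of $u$ is
\[
\J(u)=\int_{J_u}(u^+-u^-)^2\,d\Hd .
\]
When $u$ is the indicator function of a set, this is the perimeter of the set.

The purpose of this note is to give a short proof of the formulas in
\cite{ALMO} that recover $\J(u)$ from the Fourier transform
$\widehat u(\omega)=\int e^{-2\pi i x\cdot\omega}u(x)\,dx$. The function $u$
stays fixed throughout.

\subsection{Fourier transforms and jumps}

In dimension one, Wiener's lemma expresses the sum of the squared atoms of $Du$
as a mean value of $|\widehat{Du}|^2$. Beretti and Gennaioli found the
counterpart in every dimension.

\begin{known}[{\cite[Theorem 1.2]{BG}}]\label{teo BG}
One has
\[
\lim_{R\to\infty}\frac1R\int_{|\omega|\le R}|\omega|^2|\widehat u(\omega)|^2
\,d\omega=\frac{\J(u)}{2\pi^2}.
\]
\end{known}

Antezana, Levi, Marzo and Ortega-Cerd\`a \cite{ALMO} passed from this
particular weight to general ones. For $R>0$ and a bounded Borel function $s$
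on $[0,\infty)$, put
\[
E_R(s)=R\int_{\R^d}|\widehat u(\omega)|^2\,s(|\omega|/R)\,d\omega .
\]
We prove their theorem in the following form.

\begin{teo}\label{main}
Let $u\in\BV(\R^d)\cap L^\infty(\R^d)$, and let $s:[0,\infty)\to\R$ be a
bounded Borel function which is continuous at almost every point.
\begin{enumerate}
\item[i)] If $s(t)=O(t^\alpha)$ as $t\to0$ for some $\alpha>1$, then
\begin{equation}\label{eq main}
\lim_{R\to\infty}E_R(s)=\frac{\J(u)}{2\pi^2}\int_0^\infty\frac{s(t)}{t^2}\,dt .
\end{equation}
\item[ii)] If $s(t)=t+o(t)$ as $t\to0$, then
\[
\lim_{R\to\infty}\frac{E_R(s)}{\log R}=\frac{\J(u)}{2\pi^2}.
\]
\item[iii)] If $s(t)=t^\alpha+o(t^\alpha)$ as $t\to0$ for some $0<\alpha<1$,
then
\[
\lim_{R\to\infty}R^{\alpha-1}E_R(s)
=\int_{\R^d}|\omega|^\alpha|\widehat u(\omega)|^2\,d\omega<\infty .
\]
\end{enumerate}
\end{teo}

Parts i) and ii) contain the main result \cite[Theorem 1.1]{ALMO}, where $s$ is
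continuous and $s(t)=t^\alpha+o(t^\alpha)$. Part iii) contains
\cite[Proposition 3.5]{ALMO}. Theorem~\ref{teo BG} is not used in our proof:
it is the case $s(t)=t^2\chi_{[0,1]}(t)$ of i).

The existing proof has four stages, the first two in \cite[Section 2]{BG} and
the last two in \cite[Section 3]{ALMO}. A blow-up of $u$ gives the limit of the
derivative of the heat content, which is \eqref{eq main} for the single weight
$t^2e^{-4\pi^2t^2}$. The Hardy--Littlewood--Karamata Tauberian theorem then
yields Theorem~\ref{teo BG}. Integrations by parts and l'H\^opital's rule
transfer it to all truncated powers. Finally, a splitting into three regions
and an approximation by Riemann--Stieltjes sums reach general weights.

Our observation is that the first stage makes no real use of the Gaussian. It
works for every smooth weight $f$ supported in a compact subset of
$(0,\infty)$, and the constant $\int f(t)t^{-2}dt$ appears as the integral of a
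kernel over the tangent plane of $J_u$. The same computation bounds the mass of
$|\widehat u|^2$ on every dyadic annulus. The two middle stages then disappear,
and the last one reduces to summing over the annuli. The only fact about $\BV$
that we quote is the classical structure theorem of Federer and Vol'pert, which
the existing proof also needs.

The idea of integrating by parts against $Du$ and blowing up under the integral
is taken from \cite{BG}, which builds on the heat content asymptotics of
Miranda, Pallara, Paronetto and Preunkert \cite{MPPP}. Squeezing a sharp
cut-off between smooth ones is standard. It is used in
\cite[Section 2]{ALMO} for indicator functions $u$, for which the smooth case
is drawn from D\'avila's formula. Estimating Fourier transforms on dyadic
annuli is in the tradition of Agmon and H\"ormander \cite{AH}.

As in \cite{ALMO}, the theorem can be rewritten in terms of differences.

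\begin{cor}[{\cite[Theorem 1.2]{ALMO}}]\label{cor diff}
Let $\rho\in L^1(\R^d)$ be real and radial. Set $\rho_L(x)=L^d\rho(Lx)$, define
$s$ by $s(|\omega|)=\widehat\rho(0)-\widehat\rho(\omega)$, and put
\[
D_L=L\iint_{\R^d\times\R^d}(u(x)-u(y))^2\rho_L(x-y)\,dx\,dy .
\]
Suppose that $s(t)=t^\alpha+o(t^\alpha)$ as $t\to0$. Then, as $L\to\infty$,
\[
D_L\to\frac{\J(u)}{\pi^2}\int_0^\infty\frac{s(t)}{t^2}\,dt
\quad\text{if }\alpha>1,\qquad
\frac{D_L}{\log L}\to\frac{\J(u)}{\pi^2}\quad\text{if }\alpha=1 .
\]
\end{cor}

Earlier nonlocal formulas that detect only the jump are due to Poliakovsky
\cite{P1}. For limits with a logarithmic normalization, see Figalli and Jerison
\cite{FJ} and Poliakovsky \cite{P2}.

\subsection{Hyperuniform point processes}

Let $\X$ be a stationary and isotropic point process of intensity one, with
points $x_i$, and write $\X(f)=\sum_if(x_i)$. We assume that $\X$ has a bounded
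continuous structure function $s$, which means that
\begin{equation}\label{eq structure}
\Var\X(f)=\int_{\R^d}|\widehat f(\omega)|^2s(|\omega|)\,d\omega,
\qquad f\in L^1(\R^d)\cap L^2(\R^d).
\end{equation}
Let $\X_L$ be the process with points $x_i/L$. The three parts of
Theorem~\ref{main} correspond to the three classes of hyperuniformity.

\begin{cor}[{\cite[Theorem 1.4]{ALMO}}]\label{cor var}
Suppose that $s(t)=t^\alpha+o(t^\alpha)$ as $t\to0$. Then, as $L\to\infty$:
\begin{enumerate}
\item[i)] if $\alpha>1$,
$\displaystyle\frac{\Var\X_L(u)}{L^{d-1}}\to
\frac{\J(u)}{2\pi^2}\int_0^\infty\frac{s(t)}{t^2}\,dt$;
\item[ii)] if $\alpha=1$,
$\displaystyle\frac{\Var\X_L(u)}{L^{d-1}\log L}\to\frac{\J(u)}{2\pi^2}$;
\item[iii)] if $0<\alpha<1$,
$\displaystyle\frac{\Var\X_L(u)}{L^{d-\alpha}}\to
\int_{\R^d}|\omega|^\alpha|\widehat u(\omega)|^2\,d\omega$.
\end{enumerate}
\end{cor}

\subsection{A BMO-type functional}

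Set $Q_0=[-\frac12,\frac12)^d$. For $a\in Q_0$ and $U\in O(d)$, the cubes
$Q_n=\varepsilon U(Q_0+a+n)$, $n\in\Z^d$, tile $\R^d$. Averaging the quadratic
oscillation of $u$ over these tilings, with $dU$ the Haar probability measure,
gives
\[
\tau_\varepsilon(u)=\varepsilon^{d-1}\int_{O(d)}\int_{Q_0}\sum_{n\in\Z^d}
\fint_{Q_n}\Big|u(x)-\fint_{Q_n}u\Big|^2dx\,da\,dU .
\]
The limit of this functional was found in \cite{ALMO} by computing the variance
of a perturbed lattice in two ways. We replace that computation with Tonelli's
theorem.

\begin{cor}[{\cite[Theorem 1.9]{ALMO}}]\label{cor BMO}
Let $\psi(x)=\prod_{j=1}^d(1-|x_j|)_+$. Then
\[
\lim_{\varepsilon\to0^+}\tau_\varepsilon(u)
=\frac{\Gamma(d/2)}{2\sqrt\pi\,\Gamma(\frac{d+1}2)}
\Big(\int_{\R^d}|x|\,\psi(x)\,dx\Big)\J(u).
\]
\end{cor}

\section{Smooth weights supported in an annulus}

All the geometry of the proof is in the next lemma.

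\begin{lem}\label{lem}
If $f\in C_c^\infty((0,\infty))$ is real, then $\sup_{R>0}|E_R(f)|<\infty$, and
\eqref{eq main} holds for $s=f$.
\end{lem}

\begin{proof}
Let $\varphi$ be the real Schwartz function with
$\widehat\varphi(\omega)=f(|\omega|)/(4\pi^2|\omega|^2)$, and consider the
vector field
\[
V_R(x)=\int_{\R^d}\nabla\varphi(z)\,u(x-z/R)\,dz
=\frac1R\nabla(\varphi_R*u)(x),\qquad \varphi_R(x)=R^d\varphi(Rx).
\]
It is smooth with bounded derivatives, and
$|V_R|\le\|\nabla\varphi\|_1\|u\|_\infty$ everywhere. The Fourier transform of
$-\Div V_R$ is $Rf(|\omega|/R)\widehat u(\omega)$. Plancherel's theorem and the
integration by parts \eqref{eq parts} therefore give
\begin{equation}\label{eq key}
E_R(f)=-\int_{\R^d}u\,\Div V_R\,dx=\int_{\R^d}V_R\cdot dDu .
\end{equation}
In particular $|E_R(f)|\le\|\nabla\varphi\|_1\|u\|_\infty|Du|(\R^d)$ for every
$R>0$.

Now let $R\to\infty$. By Theorem~\ref{teo FV}, $|Du|$-almost every $x$ is
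either a Lebesgue point or a jump point. By definition, the functions
$z\mapsto u(x-z/R)$ converge in $L^1_{\rm loc}$ to a constant in the first
case, and to
\[
u^-(x)+\big(u^+(x)-u^-(x)\big)\chi_{\{z\cdot\nu(x)<0\}}
\]
in the second. Since they are uniformly bounded, we may pass to the limit in
their integral against $\nabla\varphi\in L^1$. As $\int\nabla\varphi=0$, we get
$V_R(x)\to0$ at Lebesgue points. At jump points the divergence theorem gives
\[
V_R(x)\to(u^+-u^-)\int_{\{z\cdot\nu<0\}}\nabla\varphi\,dz
=(u^+-u^-)\,\nu\int_{\nu^\perp}\varphi\,d\Hd .
\]
The function $r\mapsto\int_{\{z\cdot\nu=r\}}\varphi\,d\Hd$ has Fourier
transform $t\mapsto\widehat\varphi(t\nu)$, so Fourier inversion at $r=0$ yields
\[
\int_{\nu^\perp}\varphi\,d\Hd=\int_\R\widehat\varphi(t\nu)\,dt
=\frac1{2\pi^2}\int_0^\infty\frac{f(t)}{t^2}\,dt .
\]
Finally, $\int_{J_u}(u^+-u^-)\,\nu\cdot dDu=\J(u)$ by Theorem~\ref{teo FV}.
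Dominated convergence in \eqref{eq key} completes the proof.
\end{proof}

\section{Spectral and nonlocal formulas for the jump}

\noindent\textbf{Proof of Theorem~\ref{main}.}
Write $c=\J(u)/(2\pi^2)$ and $I_k=[2^k,2^{k+1})$ for $k\in\Z$. Because $E_R$ is
a positive functional, Lemma~\ref{lem} has two immediate consequences.

First, applying the lemma to one function $f\ge\chi_{I_0}$, we find a constant
$A$ such that
\begin{equation}\label{eq dyadic}
\int_{r\le|\omega|<2r}|\widehat u(\omega)|^2\,d\omega
=\frac{E_r(\chi_{I_0})}{r}\le\frac Ar\qquad\text{for all }r>0 .
\end{equation}

Second, if $g$ is a Riemann integrable Borel function on $\overline{I_k}$, then
\begin{equation}\label{eq block}
\lim_{R\to\infty}E_R(g\chi_{I_k})=c\int_{I_k}\frac{g(t)}{t^2}\,dt .
\end{equation}
Indeed, there are $f_\pm\in C_c^\infty((0,\infty))$ with
$f_-\le g\chi_{I_k}\le f_+$ and $\int(f_+-f_-)t^{-2}dt$ as small as we wish,
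and $E_R(f_-)\le E_R(g\chi_{I_k})\le E_R(f_+)$.

\smallskip
i) We have $|s(t)|\le C\min(1,t^\alpha)$ for $t>0$. By \eqref{eq dyadic} with
$r=2^kR$,
\[
|E_R(s\chi_{I_k})|\le CA\,2^{-k}\min\big(1,2^{(k+1)\alpha}\big).
\]
This bound does not depend on $R$, and it is summable over $k\in\Z$ because
$\alpha>1$. We may thus take the limit term by term in
$E_R(s)=\sum_kE_R(s\chi_{I_k})$. Being bounded and almost everywhere
continuous, $s$ is Riemann integrable on each $\overline{I_k}$, so
\eqref{eq block} gives \eqref{eq main}.

\smallskip
ii) Let $W(r)=\int_{|\omega|<r}|\omega||\widehat u(\omega)|^2d\omega$. By
\eqref{eq block} with $g(t)=t$,
\[
W(2r)-W(r)=E_r(g\chi_{I_0})\to c\log2\qquad\text{as }r\to\infty .
\]
Hence $W(2^n)/n\to c\log2$, and since $W$ is nondecreasing,
$W(r)/\log r\to c$. Given $\varepsilon>0$, choose $\delta>0$ with
$|s(t)-t|\le\varepsilon t$ for $0<t<\delta$. Summing \eqref{eq dyadic} gives
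$\int_{|\omega|\ge\delta R}|\widehat u|^2\le2A/(\delta R)$, and so
\[
|E_R(s)-W(\delta R)|\le\varepsilon W(\delta R)+\frac{2A}{\delta}\sup|s| .
\]
Divide by $\log R$, let $R\to\infty$, and then let $\varepsilon\to0$.

\smallskip
iii) By \eqref{eq dyadic},
\[
\int_{\R^d}|\omega|^\alpha|\widehat u(\omega)|^2\,d\omega
\le\|u\|_2^2+A\sum_{k\ge0}2^{(k+1)\alpha-k}<\infty .
\]
For $\omega\ne0$, the quantity $R^\alpha s(|\omega|/R)$ tends to
$|\omega|^\alpha$ and is bounded in modulus by $C|\omega|^\alpha$. Dominated
convergence gives the result. \qed

\begin{rem}
Radial symmetry is not needed in i). If $m:\R^d\to\R$ is even, bounded and
continuous, and $m(\omega)=O(|\omega|^\alpha)$ at the origin with $\alpha>1$,
then
\[
\lim_{R\to\infty}R\int_{\R^d}|\widehat u(\omega)|^2m(\omega/R)\,d\omega
=\frac1{2\pi^2}\int_{J_u}(u^+-u^-)^2\int_0^\infty\frac{m(t\nu)}{t^2}\,dt\,d\Hd .
\]
For even $m\in C_c^\infty(\R^d\setminus\{0\})$, this is the proof of
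Lemma~\ref{lem} with $\widehat\varphi(\omega)=m(\omega)/(4\pi^2|\omega|^2)$.
Cutting off and mollifying, we can approximate a general $m$ by such functions
in the norm $\sum_k2^{-k}\sup_{|\omega|\in I_k}|m(\omega)|$. This norm controls
the integral on the right, and by \eqref{eq dyadic} it controls the expression
under the limit uniformly in $R$.
\end{rem}

\noindent\textbf{Proof of Corollary~\ref{cor diff}.}
Plancherel's theorem gives
\[
\int_{\R^d}(u(y+h)-u(y))^2\,dy
=2\int_{\R^d}\big(1-\cos(2\pi h\cdot\omega)\big)|\widehat u(\omega)|^2\,d\omega .
\]
Integrating against $L\rho_L(h)\,dh$, we obtain, for every real radial
$\rho\in L^1(\R^d)$,
\begin{equation}\label{eq DL}
D_L=2E_L(s),\qquad s(t)=\int_{\R^d}\big(1-\cos(2\pi tx_1)\big)\rho(x)\,dx .
\end{equation}
This $s$ is the function in the statement. It is bounded and continuous, so
Theorem~\ref{main} applies. \qed

\section{Applications to point processes and BMO-type functionals}

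\noindent\textbf{Proof of Corollary~\ref{cor var}.}
Taking $f=u(\cdot/L)$ in \eqref{eq structure} gives
$\Var\X_L(u)=L^{d-1}E_L(s)$. Now apply Theorem~\ref{main}. \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor BMO}.}
On a cube $Q$ of side $\varepsilon$,
\[
\fint_Q\Big|u(x)-\fint_Qu\Big|^2dx
=\frac1{2\varepsilon^{2d}}\iint_{Q\times Q}(u(x)-u(y))^2\,dx\,dy .
\]
Fix $x$, $y$ and $U$, and put $x'=U^{-1}x/\varepsilon$ and
$y'=U^{-1}y/\varepsilon$. The set of $a\in Q_0$ for which $x$ and $y$ lie in
the same cube of the tiling has measure
\[
\int_{Q_0}\sum_{n\in\Z^d}\chi_{Q_0}(x'-a-n)\,\chi_{Q_0}(y'-a-n)\,da=\psi(x'-y').
\]
Let $\rho(x)=\int_{O(d)}\psi(U^{-1}x)\,dU$ and $L=1/\varepsilon$. By Tonelli's
theorem and \eqref{eq DL}, $\tau_\varepsilon(u)=\frac12D_L=E_L(s)$. Since
$\rho$ has compact support, $s(t)=O(t^2)$. Theorem~\ref{main} and the identity
$\int_0^\infty(1-\cos bt)\,t^{-2}dt=\pi|b|/2$ now give
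\[
\lim_{\varepsilon\to0^+}\tau_\varepsilon(u)
=\frac{\J(u)}2\int_{\R^d}|x_1|\,\rho(x)\,dx
=\frac{\J(u)}2\fint_{\mathbb S^{d-1}}|\theta_1|\,d\Hd(\theta)
\int_{\R^d}|x|\,\psi(x)\,dx .
\]
The spherical mean equals $\Gamma(d/2)/\big(\sqrt\pi\,\Gamma(\frac{d+1}2)\big)$.
\qed

\appendix
\section{Facts about functions of bounded variation}\label{app}

Let $u\in\BV(\R^d)$. For every $C^1$ vector field $V$ which is bounded together
with its first derivatives,
\begin{equation}\label{eq parts}
\int_{\R^d}u\,\Div V\,dx=-\int_{\R^d}V\cdot dDu .
\end{equation}
For compactly supported $V$ this is the definition of $Du$. In general, replace
$V$ by $\eta(\cdot/n)V$, where $\eta\in C_c^\infty(\R^d)$ equals $1$ near the
origin, and let $n\to\infty$.

We call $x$ a \emph{Lebesgue point} of $u$ if
$\fint_{B(x,r)}|u-\ell|\to0$ as $r\to0$ for some $\ell\in\R$. The set of all
other points is denoted by $S_u$. We call $x$ a \emph{jump point}, and write
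$x\in J_u$, if there are a unit vector $\nu(x)$ and real numbers
$u^+(x)\ne u^-(x)$ such that
\[
\lim_{r\to0}\fint_{\{y\in B(x,r)\,:\,\pm(y-x)\cdot\nu(x)>0\}}
|u(y)-u^\pm(x)|\,dy=0
\]
for both choices of sign.

\begin{known}[Federer--Vol'pert; {\cite[Lemma 3.76 and Theorem 3.78]{AFP}}]
\label{teo FV}
If $u\in\BV(\R^d)$, then $|Du|(S_u\setminus J_u)=0$, and the restriction of
$Du$ to $J_u$ is $(u^+-u^-)\,\nu\,\Hd|_{J_u}$.
\end{known}

In particular, $\J(u)\le2\|u\|_\infty|Du|(\R^d)$ is finite when $u$ is bounded.

\end{document}
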